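\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Real}{Re}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
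\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Quantum minimal surfaces for all affine algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem, posed by Cornalba and Taylor, of quantizing a complex curve in $\C^d$ by
commuting operators that satisfy the equations of the curve together with
$\sum_k[Z_k^\dagger,Z_k]=\eps$. Exact solutions have been known for a few curves with rotational
symmetry, where the problem reduces to a recurrence such as a discrete Painlev\'e equation. We prove
that a solution exists for every reduced affine algebraic curve, of any genus and with any
singularities, and for every $\eps>0$. For smooth connected curves whose branches separate at
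infinity we also find all regular solutions: they correspond to the finite-dimensional unitary
representations of the fundamental group of the curve. For a line, this is the Stone--von Neumann
theorem.
\end{abstract}

\section{Introduction}

A surface in Euclidean space is minimal when its coordinate functions are harmonic. If the Laplacian
is written using the Poisson bracket of the area form, and brackets are replaced by commutators, this
condition becomes the system
\beq\label{qms}
\sum_j[X_j,[X_j,X_l]]=0
\eeq
for Hermitian operators $X_j$, whose solutions are called quantum minimal surfaces \cite{ach,ahk}.
Complex curves in $\C^d=\R^{2d}$ are minimal, and they have a first order quantum analogue. Given an
algebraic curve $\Gamma\subset\C^d$, one sets $Z_k=X_{2k-1}+\ri X_{2k}$ and requires that
\beq\label{main}
[Z_k,Z_l]=0,\qquad \sum_{k=1}^d[Z_k^\dagger,Z_k]=\eps\,\mathbf 1,\qquad
p(Z)=0\ \text{ for all polynomials $p$ vanishing on $\Gamma$},
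\eeq
where $\eps>0$. By the Jacobi identity, \eqref{main} implies \eqref{qms}.

The problem of solving \eqref{main} for a given curve was posed in 1998 by Cornalba and Taylor
\cite{ct}, in their study of static membranes in matrix theory. They proposed that the $Z_k$ should act
by multiplication on holomorphic functions, so that the unknown is an inner product, and they computed
this perturbatively in $\eps$. Arnlind, Hoppe and Kontsevich \cite{ahk} asked whether such an inner
product exists on a given finitely generated module over the polynomial ring. Bhattacharya and
Kontsevich \cite{bk} viewed \eqref{main} as an infinite-dimensional case of King's moment map equation
\cite{king}, and suggested that Nekrasov's existence and uniqueness conjecture for torsion-free modules
should extend to modules with smaller support, such as curves.

To our knowledge, the exact solutions in the literature all concern curves with a rotational symmetry,
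for which the $Z_k$ are weighted shifts. The line and the hyperbola are elementary \cite{ct,ahk}. For
the parabola $z=(t,t^2)$, the ratios $v_n=\|t^{n+1}\|^2/\|t^n\|^2$ must form a positive solution of the
discrete Painlev\'e I equation
\beq\label{dpi}
v_n(v_{n+1}+v_{n-1}+1)=\eps(n+1),\qquad v_{-1}=0 .
\eeq
Such a solution was shown to exist in \cite{ahk}. Clarkson, Dzhamay, Hone and Mitchell \cite{cdhm}
proved that it is unique and expressed it in modified Bessel functions (see also \cite{hoppe}). Felder
and Hoppe \cite{fh} gave formulae for the curves $(t,t^s)$, subject to a non-degeneracy conjecture when
$s\geq3$. Without symmetry there is no reduction to a scalar recurrence.

Our aim is to solve \eqref{main} for an arbitrary curve, and to classify the solutions. Since the
operators are unbounded, we first say what a solution is.

\begin{definition}
A \emph{quantization} of $\Gamma$ consists of a dense subspace $\cD$ of a Hilbert space $\cH$ and
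symmetric operators $X_j:\cD\to\cD$ satisfying \eqref{main}. It is \emph{regular} if the commutators
$[X_j,X_l]$, $[X_j,[X_l,X_m]],\ldots$ are all bounded, the operator $\Lambda^2=1+\sum_jX_j^2$ is
essentially self-adjoint with compact resolvent, and $\cD$ is the intersection of the domains $\cH^n$
of the powers $\Lambda^n$. The space of \emph{coherent states} at a point $a$ is
$$\cK_a=\{f\in\cD\mid (Z_k-z_k(a))^\dagger f=0\ \text{for all }k\}.$$
\end{definition}

Let $\Sigma$ be the normalization of $\Gamma$, let $\om$ be the Euclidean area form pulled back to
$\Sigma$, and let $\C[\Gamma]$ be the coordinate ring. Two norms, or two metrics, are called
\emph{equivalent} if their ratio is bounded above and below. Our main results are the following two
theorems.

\begin{thm}\label{exist}
Let $\Gamma\subset\C^d$ be any reduced algebraic curve, and let $\eps>0$. There is an inner product on
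$\C[\Gamma]$ for which multiplication by the coordinates extends to a regular quantization of $\Gamma$,
with $\C[\Gamma]$ dense in every $\cH^n$. Its squared norm is equivalent to
\beq\label{gauss}
\int_\Sigma|f|^2\,\re^{-|z|^2/\eps}(1+|z|)^\gamma\,\om
\eeq
for a locally constant function $\gamma:\Sigma\to\R$. If $\Gamma$ is connected, this quantization is
irreducible, and up to scale no other equivalent inner product satisfies
$\sum_k(\|Z_kf\|^2-\|Z_k^\dagger f\|^2)=\eps\|f\|^2$ on $\C[\Gamma]$.
\end{thm}

After a generic unitary change of coordinates we have
\beq\label{generic}
|z|\leq C(1+|z_1|)\quad\text{on }\Gamma .
\eeq
We say that $\Gamma$ has \emph{separated ends} if, in some such coordinates, the mutual distances of the
points of $\Gamma\cap\{z_1=\la\}$ tend to infinity as $\la\to\infty$. This holds whenever the projective
closure of $\Gamma$ is smooth, and also for the graph of any polynomial.

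\begin{thm}\label{classify}
Let $\Gamma$ be smooth and connected, with separated ends, and let $\eps>0$. Up to unitary equivalence,
the regular quantizations of $\Gamma$ are in bijection with the finite-dimensional unitary
representations of $\pi_1(\Gamma)$. The bijection preserves direct sums and irreducibility, and the
dimension of the representation equals $\dim\cK_a$ for every $a\in\Gamma$.
\end{thm}

For a line this is the uniqueness of the oscillator representation \cite{dixmier}. For the parabola it
shows that the solution of \cite{cdhm} is the only irreducible regular one, even when no symmetry is
assumed.

In section \ref{approx} we show that Bergman spaces with a Gaussian weight, the starting point of
\cite{ct}, solve \eqref{main} up to a trace class error. In section \ref{geometry} we identify the
trace of the error with a degree, and describe the invariant subspaces. Section \ref{exact} removes the
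error, under a stability condition. The strategy there, in which a failure of compactness produces a
destabilizing projection, is that of Uhlenbeck--Yau \cite{uy} and Simpson \cite{s88}, with operator
estimates in place of pointwise ones. In section \ref{finale} we recover a vector bundle from an
arbitrary regular quantization, in the manner of Cowen and Douglas \cite{cd}, and conclude using the
Mehta--Seshadri theorem \cite{ms}.

\section{Approximate solutions: cold open}\label{approx}

Replacing $\Gamma$ by $\eps^{-1/2}\Gamma$, we set $\eps=1$ from now on, and we assume \eqref{generic}.
The letters $C,c$ denote positive constants, and $z_k=x_{2k-1}+\ri x_{2k}$. The map $z_1:\Sigma\to\C$ is
a branched covering of some degree $r$, and the Puiseux expansions at infinity give
\beq\label{puiseux}
\frac{\rd z_k}{\rd z_1}=O(1),\qquad \frac{\rd^2z_k}{\rd z_1^2}=O(\rho^{1/2}),\qquad\text{where}\quad
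\rho=(1+|z_1|^2)^{-1-\delta},\quad\delta=1/r .
\eeq
In a local coordinate $t$ we have $\om=|z'|^2\rd^2t$. Pointwise norms refer to a fixed smooth positive
area form $\rd A$ that equals $\om$ outside a compact set.

The curvature of a Hermitian holomorphic vector bundle $V$ on $\Sigma$ will be written as
$\Theta=\Theta_t\,\rd^2t$ with $\Theta_t=[\nabla_t,\nabla_{\bar t}]$, so a metric $\re^{-\phi}$ on a line
bundle has $\Theta_t=\phi_{t\bar t}$. We call $V$ \emph{admissible} if $\Theta>0$ everywhere and
$\Theta=\om\,\mathbf 1$ outside a compact set. Let $L^2$ be the space of $V$-valued forms
$f=f_t\,\rd t$ with $\|f\|^2=\int|f_t|^2\rd^2t<\infty$, let $\cH(V)$ be the subspace of holomorphic
forms, and let $P$ be the orthogonal projection onto it. By the maximum principle, omitting a compact
set from the integral gives an equivalent norm on $\cH(V)$. H\"ormander's theorem \cite{hor,dem} states
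that if $\Theta\geq0$, then $\partial_{\bar t}u_t=v_t$ has a solution with
\beq\label{hormander}
\|u\|^2\leq\int\ip{\Theta_t^{-1}v_t}{v_t}\,\rd^2t
\eeq
whenever the integral is finite. So for admissible $V$ there is a bounded right inverse $\sN$ of $\db$
with $\sN\db=1-P$.

We call a bounded operator $A$ \emph{smooth} if $\re^{\ri\xi\cdot x}A\re^{-\ri\xi\cdot x}$ is a
$C^\infty$ function of $\xi\in\R^{2d}$ in the operator norm. Smooth operators preserve the spaces
$L^2_n=(1+|z|)^{-n}L^2$, and they form a $*$-algebra closed under $[x_j,\,\cdot\,]$ and under
holomorphic functional calculus.

\begin{lem}\label{basic}
The operators $P$ and $\sN$ are smooth, and $|f(a)|\leq C\|f\|$ for $f\in\cH(V)$, $a\in\Sigma$. For large
$|\la|$, any prescribed values on the fibre $z_1=\la$ are attained by some $f\in\cH(V)$ with
$\|f\|\leq C\sum_{z_1(a)=\la}|f(a)|$.
\end{lem}
\begin{proof}
Conjugation by $\re^{\ri\xi\cdot x}$ turns $\db$ into $\db+b_\xi=\db(1+\sN b_\xi)$, where $b_\xi$ is
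bounded and linear in $\xi$. For small $\xi$ the kernel is $(1+\sN b_\xi)^{-1}\cH(V)$, so the projection
$P_\xi$ onto it is real analytic in $\xi$, as is $\sN_\xi=(1-P_\xi)(1+\sN b_\xi)^{-1}\sN$. Near a distant
point $a$, the bundle $V$ has an orthogonal holomorphic frame with squared norms $\re^{-|z-z(a)|^2}$,
and the mean value inequality gives the pointwise bound. Finally, extend the prescribed values to a
form that is constant in these frames on the discs $|z_1-\la|<\frac12$, cut it off to get a form $f_0$
supported in $|z_1-\la|<1$, and put $f=f_0-(z_1-\la)\sN\big((z_1-\la)^{-1}\db f_0\big)$. The bound on
$\|f\|$ holds because $[z_1,\sN]$ is bounded.
\end{proof}

In particular the Bergman density $\kappa=\sum_n|f_n|^2$, summed over an orthonormal basis, is bounded.
Hence the Hilbert--Schmidt norm satisfies $\|uP\|_\HS\leq C\|u\|_{L^2}$ for any bundle map $u$.

By a \emph{Bergman module} we mean a subspace $\cH\subseteq\cH(V)$ cut out by finitely many linear
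conditions on jets at points of $\Sigma$, these conditions being preserved under multiplication by the
$z_k$. Each condition is represented by the projection of a compactly supported form, so the
orthogonal complement of $\cH$ in $\cH(V)$ lies in every $L^2_n$. Thus the projection onto $\cH$, again
denoted by $P$, is smooth. We put
$$\cH^n=\cH\cap L^2_n,\qquad\cD=\bigcap_n\cH^n,\qquad Z_k=z_k,\qquad Z_k^\dagger=P\bar z_k,\qquad T=Z_1 .$$
The operator $X_j=Px_j$ is the restriction to $\cH$ of $x_j+b_j$, which commutes with $P$, where
$b_j=-Px_j(1-P)-(1-P)x_jP$ is smooth. It follows from this and \eqref{generic} that $T$ and its adjoint
$T^*$ are closed operators with domain $\cH^1$, that $[T^*,T]$ is bounded, and that the error
$$E=\sum_k[Z_k^\dagger,Z_k]-1$$
is smooth. The inclusion $\cH^1\subset\cH$ is compact, by Montel's theorem.

\begin{lem}\label{error}
On $\cH(V)$ we have
\beq\label{ED}
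E=P(\Theta^{-1}\om-1)P-D,\qquad 0\leq D\leq CP\rho P .
\eeq
On any Bergman module, $\pm E\leq CP\rho P$, and so $E$ is of trace class.
\end{lem}
\begin{proof}
For $f\in\cD$ we have $\ip{(1+E)f}{f}=\sum_k\|(1-P)\bar z_kf\|^2$. By \eqref{hormander}, the $k$th term
is at most $I_k=\int|z_k'|^2\ip{\Theta_t^{-1}f_t}{f_t}\rd^2t$, which shows that $D\geq0$. Next consider
the section $\be_k=\overline{z_k'}\,\Theta_t^{-1}f_t$ of $V$ and the form $u_k=\nabla_t\be_k\,\rd t$.
Integration by parts, which is valid because $\rd A$ is complete, gives
$$Pu_k=0,\qquad\ip{\bar z_kf}{u_k}=-I_k,\qquad\|u_k\|^2=I_k+\|\db\be_k\|^2 .$$
Expanding $\|(1-P)\bar z_kf+u_k\|^2\geq0$, we find $\|(1-P)\bar z_kf\|^2\geq I_k-\|\db\be_k\|^2$. Since
$f$ is holomorphic, \eqref{puiseux} gives $|\db\be_k|^2\leq C\rho|f|^2$, and \eqref{ED} follows. Passing
to a Bergman module adds to $\ip{Ef}{f}$ the terms $|\ip{f}{z_kh}|^2$, where $h$ runs over an orthonormal
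basis of the complement. Each is at most $\|\rho^{1/2}f\|^2\|\rho^{-1/2}z_kh\|^2$.
\end{proof}

Let $\Pi_\la$ be the orthogonal projection onto $\ker(T-\la)^*$, and put
$\hat\rho=\int_\C\rho(\la)\Pi_\la\,\rd^2\la$.

\begin{lem}\label{resol}
On a Bergman module, $\Pi_\la$ has constant finite rank, and
\beq\label{below}
\|(T-\la)f\|\geq c\|f\|\qquad\text{for all }\la\in\C,\ f\in\cH^1 .
\eeq
Moreover $\int\Pi_\la\,\rd^2\la\leq C$ and $P\rho P\leq C\hat\rho$, so that $\hat\rho$ is injective and of
trace class.
\end{lem}
\begin{proof}
The area of $\{|z_1-\la|<\eta\}$ tends to zero with $\eta$, uniformly in $\la$, so \eqref{below} follows
from the pointwise bound. Compactness of $\cH^1\subset\cH$ makes the rank finite, and it is constant
because it is minus the Fredholm index of $T-\la$. If $(T-\la)^*y=0$ and $B=[\bar z_1,P]$, then
$(\bar z_1-\bar\la)y=By$, and therefore $(\bar z_1-\bar\la)^2y=(B^2+[\bar z_1,B])y$. By duality
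$\|\Pi_\la f\|\leq C\|(1+|z_1-\la|^2)^{-1}f\|$, and we square this and integrate over $\la$. Finally,
$f-\Pi_\la f$ vanishes on the fibre over $\la$, so $|f(a)|\leq C\|\Pi_{z_1(a)}f\|$. Integration outside a
compact set, with the maximum principle inside it, gives $P\rho P\leq C\hat\rho$.
\end{proof}

For any closed densely defined operator $T$ satisfying \eqref{below}, the operators
$G_\la=((T-\la)^*(T-\la))^{-1}$ and $(T-\la)G_\la$ are uniformly bounded, and
\beq\label{Pi}
1-\Pi_\la=(T-\la)G_\la(T-\la)^*,\qquad\partial_{\bar\la}\Pi_\la=(T-\la)G_\la\Pi_\la .
\eeq
The second formula comes from differentiating $(T-\la)^*\Pi_\la=0$.

We define the \emph{energy} of a bounded self-adjoint operator $A$ that preserves $\cH^1$ by
$$\cE(A)=\sum_k\|[Z_k,A]\|_\HS^2=\sum_j\|[X_j,A]\|_\HS^2 .$$
A sequence bounded in norm and in energy is bounded on $\cH^1$. It therefore has a strongly convergent
subsequence, along which the commutators converge weakly in the Hilbert--Schmidt class, so that $\cE$
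is lower semicontinuous. Setting $e(\la)=\|(T-\la)^*A\Pi_\la\|_\HS=\|[T^*,A]\Pi_\la\|_\HS$, we see from
Lemma \ref{resol} and \eqref{Pi} that
\beq\label{offdiag}
\|(1-\Pi_\la)A\Pi_\la\|_\HS\leq Ce(\la),\qquad\int e^2\,\rd^2\la\leq C\cE(A).
\eeq
The next two lemmas are operator versions of the parabolicity of $\Sigma$ and of the Faber--Krahn
inequality.

\begin{lem}\label{cutoff}
On a Bergman module there are operators $0\leq\chi_n\leq1$ of finite rank, with range in $\cD$, such that
$\chi_n\to1$ strongly and $\cE(\chi_n)\to0$. The last property persists if the $Z_k$ are changed by
Hilbert--Schmidt operators.
\end{lem}
\begin{proof}
The last sentence holds because $\|[B,\chi_n]\|_\HS\to0$ when $B$ is Hilbert--Schmidt. By compression, it
reduces the lemma to the case of $\cH(V)$. For a bounded $C^\infty$ map $u$ between admissible bundles we
have $[Z_k,PuP]=-Pz_k(1-P)\sN(\db u)P$, so
\beq\label{toep}
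\|[Z_k,PuP]\|_\HS\leq C\|\db u\|_{L^2}.
\eeq
Take $u_n=u(\log|z_1|/\log n)$, where $u$ falls from $1$ to $0$ on the interval $[1,2]$. Then
$Pu_nP\to1$ strongly and $\cE(Pu_nP)\to0$. The operator $Pu_nP$ is compact and injective, with
eigenvectors in $\cD$. Computing in its eigenbasis shows that $\chi_n=(Pu_nP-1/n)_+$ has no greater
energy.
\end{proof}

\begin{lem}\label{fk}
Let $A$ have finite energy, and suppose that $A=QA$ for an orthogonal projection $Q$ with
$m=\tr(\hat\rho Q)$ sufficiently small. Then $\tr(\hat\rho A^2)\leq Cm^\theta\cE(A)$, where
$\theta=\delta/(1+\delta)$.
\end{lem}
\begin{proof}
Put $v=\|A\Pi_\la\|_\HS$ and $u=\|\Pi_\la A\Pi_\la\|_\HS$, so that $\tr(\hat\rho A^2)=\int\rho v^2$. The
derivatives of $\Pi_\la$ are bounded and off-diagonal. Differentiating $u^2=\tr(\Pi_\la A\Pi_\la A)$ and
using \eqref{offdiag}, we get $|\nabla u|\leq Ce$, and also $u\leq v\leq u+Ce$.

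A unit vector $y\in\cH^1$ in the range of $Q$ has $\|\rho^{1/2}y\|^2\leq Cm$. So at least half of its mass
lies in $|z_1|\geq2R$, where $R=cm^{-1/(2+2\delta)}$ is large. For $|\la|\leq R$ it follows that
$\|(T-\la)^*y\|^2\geq\frac12R^2-C\geq\frac14R^2$, and hence $v\leq2e/R$ on this disc. Outside the disc we
use the Hardy inequality
$$\int_{|\la|>R}\rho u^2\leq CR^{-2\delta}\Big(\int_\C|\nabla u|^2+R^{-2}\int_{|\la|<R}u^2\Big),$$
which follows by integrating $\nabla u$ along rays. Altogether $\int\rho v^2\leq CR^{-2\delta}\int e^2$.
\end{proof}

\section{Complex geometry of Bergman modules}\label{geometry}

In this section we translate the relevant properties of $\cH(V)$ into properties of $V$.

We start by recalling the dictionary with parabolic bundles. Let $U$ be a Hermitian holomorphic bundle
on $\Sigma$ that is flat outside a compact set. Near a puncture $w=0$ of the compactification
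$\overline\Sigma$, it has an orthogonal holomorphic frame with norms $|w|^{\al_i}$, where $0\leq\al_i<1$.
These frames extend $U$ to a parabolic bundle on $\overline\Sigma$ with weights $\al_i$. Its parabolic
degree is $\deg U=\frac1\pi\int\tr\Theta$, and parabolic morphisms are the bounded holomorphic maps. A
subbundle is \emph{algebraic} if it extends to $\overline\Sigma$, and its induced metric is then
equivalent to one that is flat near the punctures. For connected $\Sigma$, the bundle $U$ is
\emph{stable} if each proper non-zero algebraic subbundle has smaller slope $\deg/\rk$. The
Mehta--Seshadri theorem \cite{ms}, in the form for real weights and any genus \cite{s90,b91}, states that
\emph{$U$ is stable of degree zero if and only if its metric is equivalent to a flat one with irreducible
monodromy}.

An admissible bundle $V$ becomes flat near infinity when its metric is multiplied by $\re^{|z|^2}$, so
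the dictionary applies to it, with $\deg V=\frac1\pi\int\tr(\Theta-\om)$. The local part of the next
lemma is a case of known extension theorems \cite{s88,b92}; we include a proof.

\begin{lem}\label{adm}
A Hermitian holomorphic bundle with $\Theta=(1+O(\rho))\om$ at infinity has an equivalent admissible
metric.
\end{lem}
\begin{proof}
After multiplying the metric by $\re^{|z|^2}$, the curvature near a puncture is
$O(|w|^{2\delta-2})\rd^2w$. In a radially parallel unitary frame the connection form is therefore
$(A_0(\vartheta)+O(|w|^{2\delta}))\rd\vartheta$, where $\vartheta=\arg w$. A unitary change of frame
depending on $\vartheta$ makes $A_0$ constant and diagonal. Thus $\db=\db_0+\al$, where $\db_0$ comes from
a flat unitary connection and $\al=O(|w|^{2\delta-1})\rd\bar w$. On each entry of an endomorphism, $\db_0$
is conjugate by a power of $\re^{\ri\vartheta}$ to $|w|^\be\db|w|^{-\be}$ with $0\leq\be<1$. We invert this
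by the Cauchy integral. Since
$$|w|^\be\int_{|w'|<\eta}\frac{|w'|^{2\delta-1-\be}}{|w-w'|}\,\rd^2w'\leq C\eta^{2\delta}
\qquad\text{for }|w|<\eta,$$
iteration solves $\db_0u=-\al u$ with $|u-1|\leq\frac12$ on a small disc. Transporting the flat metric
by $u$, and patching, gives an equivalent metric with $\Theta=\om$ near infinity. As $\om$ has infinite
mass, there is a compactly supported scalar $2$-form $\Theta'$, with integral zero on each component,
such that $\Theta+\Theta'>0$. Solve $\psi_{t\bar t}\,\rd^2t=\Theta'$ on $\overline\Sigma$ and multiply the
metric by $\re^{-\psi}$.
\end{proof}

Holomorphic forms that are meromorphic at the punctures will be called algebraic. They belong to $\cD$,
and since $\Sigma$ is affine they realize any finite collection of jets.

\begin{lem}\label{dense}
The algebraic forms in a Bergman module are dense in every $\cH^n$.
\end{lem}
\begin{proof}
A dense subspace meets a closed subspace of finite codimension densely, and $\cH^n(V)$ is the Bergman
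space of another admissible metric. So it suffices to approximate $f\in\cH(V)$. Let $\Phi\leq|z|^2$ be a
smooth, convex, increasing and eventually linear function of $\log|z|$ that equals $|z|^2$ for
$|z|\leq R$. Multiplying the metric by $\re^{|z|^2-\Phi}$ increases it and keeps $\Theta\geq0$. If $\chi$
cuts off between $|z|=R/2$ and $|z|=R$, then \eqref{hormander} solves $\db u=\db(\chi f)$ with norm $O(1/R)$
in the new metric. The form $\chi f-u$ is holomorphic and square integrable against a weight of
polynomial size, so it is algebraic. It tends to $f$ as $R\to\infty$.
\end{proof}

\begin{definition}
A \emph{submodule} of a Bergman module $\cH$ is a closed subspace $S$, whose orthogonal projection $P_S$
has finite energy, such that each $Z_k$ maps $S^1=S\cap\cH^1$ into $S$. We write $E_S$ for the error of the
restricted operators, and $q(S)=\tr E_S$. The module $\cH$ is \emph{stable} if $q(\cH)=0$ and $q(S)>0$ for
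all submodules $S\neq0,\cH$.
\end{definition}

The adjoint of $Z_k$ on $S$ is $P_SZ_k^\dagger$, so
$E_S=P_SEP_S+\sum_k[Z_k^\dagger,P_S]^*[Z_k^\dagger,P_S]$. This gives the Chern--Weil formula
\beq\label{cw}
q(S)=\tr(EP_S)+\cE(P_S).
\eeq
Suppose that $S\subseteq S'$ are submodules and that $Q=P_{S'}-P_S$ has finite rank. Then
$$\tr\big((1+E_{S'})Q\big)=\sum_k\big(\|Z_kQ\|_\HS^2-\|QZ_k^\dagger Q\|_\HS^2\big)
=\sum_k\|P_SZ_kQ\|_\HS^2=q(S)-\tr(E_{S'}P_S),$$
and therefore
\beq\label{codim}
q(S)=q(S')+\dim(S'/S).
\eeq
Note that a submodule of $\cH$ is also a submodule of the ambient space $\cH(V)$.

\begin{lem}\label{change}
Let $\iota:V'\to V$ be a bounded holomorphic map of admissible bundles that is bounded below outside a
compact set. Then $S'=\iota\cH(V')$ is a submodule of $\cH(V)$, and $q(S')=q(\cH(V'))$.
\end{lem}
\begin{proof}
The induced operator $J$ is bounded above and below, and commutes with the $Z_k$. Near the punctures
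$\mathrm{Hom}(V',V)$ is flat, so $|\iota|^2$ is bounded and subharmonic, with Laplacian proportional to
$|\nabla\iota|^2$. Thus $\nabla\iota\in L^2$, and $[Z_k,J^*]$ is Hilbert--Schmidt by \eqref{toep}. It
follows that $g=J^*J$ and $P_{S'}=Jg^{-1}J^*$ have finite energy. The adjoint of $Z_k$ on $S'$ corresponds
under $J$ to $g^{-1}Z_k^\dagger g=Z_k^\dagger+B_k$, with $B_k$ Hilbert--Schmidt. So the two errors, both of
trace class, differ by $\sum_k[B_k,Z_k]$. The trace of this difference is
$\lim_n\sum_k\tr([Z_k,\chi_n]B_k)=0$, by Lemma \ref{cutoff}.
\end{proof}

\begin{propn}\label{degree}
For each connected component of $\Sigma$ there is a real number $\mu_0$ such that
$$q(\cH(V))=\mu_0\rk V-\deg V$$
for all admissible bundles $V$ on that component.
\end{propn}
\begin{proof}
Put $\mu(V)=q(\cH(V))+\deg V$. If the bundles in Lemma \ref{change} have equal rank, then both the
codimension of $S'$ and $\deg V-\deg V'$ equal the number of zeros of $\det\iota$. So $\mu(V')=\mu(V)$ by
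\eqref{codim}. Any $V$ receives such a map from a direct sum of line bundles: take meromorphic sections
on $\overline\Sigma$ that agree at the punctures with the frames above, and twist by their poles. Two line
bundles with the same weights receive such maps from a common line bundle. Hence it only remains to show
that $\mu(L)$ is unchanged when one weight of a line bundle $L$ is altered.

Let $\psi$ be a smooth function that vanishes on $(-\infty,0]$ and is linear on $[1,\infty)$, with
arbitrary slope. Define $L_R$ by multiplying the metric by $\re^{-\psi_R}$, where
$\psi_R=\psi(\log(|z_1|/R))$ on the chosen end and $\psi_R=0$ elsewhere. For large $R$ these metrics are
admissible and mutually equivalent, so $\mu(L_R)$ does not depend on $R$. The form $\Theta_R-\Theta$ is
supported in the annulus $R\leq|z_1|\leq\re R$, where its density is $O(R^{-2})$ with gradient $O(R^{-3})$.
Thus \eqref{ED} holds uniformly in $R$, and
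\beq\label{qR}
q(\cH(L_R))=\int(\Theta_R^{-1}\om-1)\kappa_R\,\rd A-\tr D_R .
\eeq
If we identify the $L^2$ spaces by the factor $\re^{-\psi_R/2}$, then $\db$ changes by an operator of norm
$O(1/R)$. As in Lemma \ref{basic}, $P_R\to P$ and $\sN_R\to\sN$ in norm. Consequently $D_R\to D$ in norm,
and $\kappa_R\to\kappa$ pointwise and boundedly. In particular $\int\rho\kappa_R\to\int\rho\kappa$, so
$\rho^{1/2}P_R\to\rho^{1/2}P$ in Hilbert--Schmidt norm. For a projection $Q$ of finite rank we have
$0\leq\tr((1-Q)D_R)\leq C\|\rho^{1/2}P_R(1-Q)\|_\HS^2$, which can be made small for all large $R$ at once.
Hence $\tr D_R\to\tr D$.

We also have $\kappa_R\to1/\pi$ uniformly on the annulus. To see this, recall that
$\kappa_R(a)=\sup|f(a)|^2/\|f\|^2$. Let $t$ be the multiple of $z_1-z_1(a)$ with $\om=\rd^2t$ at $a$. On
each fixed disc $|t|\leq\ell$ the curvature tends to $\rd^2t$, so there is a holomorphic frame with squared
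norm $\re^{-|t|^2+o(1)}$. The mean value inequality bounds $\kappa_R(a)$ from above. Cutting off this frame
and correcting it by $\sN_R$ bounds $\kappa_R(a)$ from below. Both bounds tend to $1/\pi$ when $R\to\infty$
and then $\ell\to\infty$. So the limit of \eqref{qR} is $q(\cH(L))-\frac1\pi\int(\Theta_R-\Theta)$, which
says that $\mu(L_R)=\mu(L)$.
\end{proof}

The following result plays the part of the regularity theorem for weakly holomorphic subbundles in
\cite{uy}.

\begin{propn}\label{sub}
For each submodule $S$ of $\cH(V)$ there is an algebraic subbundle $V'\subseteq V$, whose rank may depend
on the component, such that $S$ has finite codimension in the space $S'$ of forms in $\cH(V)$ with values
in $V'$.
\end{propn}
\begin{proof}
Let $S_\la=S\ominus(T-\la)S^1$. For $y\in S_\la$ we have $(T-\la)^*y=By$, where $B=[P_S,T]^*$ is compact.
This equation shows that unit vectors $y\in S_\la$ tend weakly to zero as $\la\to\infty$. Hence $By\to0$,
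and \eqref{Pi} gives
\beq\label{half}
\|\Pi_\la y\|^2\geq\tfrac12\|y\|^2\qquad\text{for }y\in S_\la\text{ and }|\la|\text{ large}.
\eeq
Since $P_S\Pi_\la$ has range in $S_\la$, the non-zero eigenvalues of $P_S\Pi_\la P_S$, and so of
$\Pi_\la P_S\Pi_\la$, are at least $\frac12$. In particular the rank of the latter is constant for large
$|\la|$.

Let $\ev_\la$ be evaluation on the fibre over $\la$. By Lemma \ref{basic}, its restriction to the range of
$\Pi_\la$ has a uniformly bounded inverse $\ev_\la^+$. The endomorphism $p_\la=\ev_\la P_S\ev_\la^+$ is
uniformly similar to $\Pi_\la P_S\Pi_\la$, and its image is $\ev_\la S$. This image is invariant under the
$z_k$, so it is the direct sum of the spaces $S(a)=\{f(a)\mid f\in S\}$ over the fibre. Their dimensions
are lower semicontinuous and have constant sum, so they are locally constant. Let $V'$ be the saturation of
the analytic subsheaf generated by $S$. Then $V'$ is a holomorphic subbundle, and near infinity its fibres
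are the $S(a)$, once forms are divided by $\rd z_1$.

Differentiating $\ev_\la\ev_\la^+=1$ gives
$\partial_{\bar\la}\ev_\la^+=(\partial_{\bar\la}\Pi_\la)\ev_\la^+$. Therefore
$|\partial_{\bar\la}p_\la|\leq C\|\Pi_\la P_S(1-\Pi_\la)\|$, which is square integrable by \eqref{offdiag}.
The same holds for the Riesz projection of $p_\la$ onto its image. The diagonal blocks of this projection
define, near infinity, a bounded idempotent $\hat p\in\mathrm{End}\,V$ with image $V'$ and
$\db\hat p\in L^2$. As $\mathrm{End}\,V$ is flat there, integration by parts against cutoff functions of
bounded Dirichlet energy gives $\nabla\hat p\in L^2$. So the second fundamental form of $V'$ is square
integrable. If $\sigma$ generates $\det V'$ on a punctured disc, then in the flat metric $\log|\sigma|$ is
subharmonic with finite Riesz mass. It is thus the sum of a potential, which is bounded above, and a
harmonic function $\Real h+\al\log|w|$, with $h$ holomorphic. Hence $\re^{-h}\sigma$ has polynomial growth
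and is meromorphic, which shows that $V'$ is algebraic.

Finally let $f\in S'$, with $|\la|$ large. We have $\ev_\la f\in\ev_\la S=\ev_\la S_\la$, so by
\eqref{half} there is a unique decomposition $f=y+(T-\la)f'$ with $y\in S_\la$ and $f'\in S'^{\,1}$, and
$\|f'\|\leq C\|f\|$. Thus $T-\la:S'^{\,1}/S^1\to S'/S$ is bijective. Its inverse $\mathsf R(\la)$, viewed as
an operator on $S'/S$, is injective, compact, holomorphic and bounded near $\la=\infty$. Insert the
expansion $\mathsf R(\la)=\mathsf R_0+\mathsf R_1/\la+\cdots$ into
$\mathsf R(\la)-\mathsf R(\la')=(\la-\la')\mathsf R(\la')\mathsf R(\la)$. This gives $\mathsf R_0=0$ and
$\mathsf R_1=-1$. But $\mathsf R_1$ is compact, so $S'/S$ is finite-dimensional.
\end{proof}

\section{Exact solutions from stable modules}\label{exact}

Let $\cH$ be a stable Bergman module. We look for a new inner product $\ip{g\,\cdot}{\cdot}$, in which the
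adjoint of $Z_k$ is $g^{-1}Z_k^\dagger g$. The equation to be solved is then
\beq\label{geq}
\sum_k\Big(\|g^{1/2}Z_kf\|^2-\|g^{-1/2}Z_k^\dagger gf\|^2\Big)=\|g^{1/2}f\|^2 .
\eeq
The first subsection solves it by finite-dimensional approximation. The second proves a rigidity lemma and
completes the proof of Theorem \ref{exist}.

\subsection{Solution of the moment map equation}

Choose increasing finite-dimensional subspaces $\cF_n\subset\cD$ whose union is dense in $\cH^1$. Fix $n$,
let $Q$ be the projection onto $\cF_n$, and put $Y_k=Z_k-(1-Q)Z_k(1-Q)$, which has finite rank. On
self-adjoint operators $s=QsQ$ we consider the functional
$$\mathcal M(s)=\sum_k\|\re^{s/2}Y_k\re^{-s/2}\|_\HS^2+\tr s ,$$
which is of Kempf--Ness type, as in \cite{king}. Write $s=\sum_\al\al P_\al$ for the spectral
decomposition on $\cH$, and $w_{\al\be}=\sum_k\|P_\be Z_kP_\al\|_\HS^2$ for $\al\neq\be$. Then
$$\mathcal M(\tau s)=\mathcal M(0)+\sum_{\al\neq\be}w_{\al\be}\big(\re^{\tau(\be-\al)}-1\big)+\tau\tr s$$
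is convex in $\tau$. For $s\neq0$ it tends to $+\infty$ with $\tau$. This is clear if $w_{\al\be}>0$ for some
$\be>\al$. Otherwise the lowest eigenspace of $s$ is invariant under $T$, and so is infinite-dimensional by
\eqref{below}; then $s\geq0$ and $\tr s>0$. By compactness of the unit sphere, $\mathcal M$ is proper. Let
$s_n$ be a minimum point. The Euler--Lagrange equation says that $g_n=\re^{s_n}$ satisfies \eqref{geq} for
all $f\in\cF_n$.

Now take $s=s_n$, and sum \eqref{geq} over an orthonormal basis of an eigenspace with $\al\neq0$. Doing the
same with the definition of $E$, we get
$$\sum_{\be\neq\al}\big(w_{\al\be}\re^{\be-\al}-w_{\be\al}\re^{\al-\be}\big)=\tr P_\al,\qquad
\sum_{\be\neq\al}(w_{\al\be}-w_{\be\al})=\tr P_\al+\tr(EP_\al).$$
Subtract, multiply by $\ph(\al)$ and sum over $\al$. The result is the identity
\beq\label{flux}
\sum_{\al\neq\be}w_{\al\be}\big(\re^{\be-\al}-1\big)\big(\ph(\be)-\ph(\al)\big)=\tr\big(E\ph(s)\big),
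\eeq
first for real functions with $\ph(0)=0$, and then for all real $\ph$ because $\tr E=0$. It should be
compared with $\cE(\ph(s))=\sum w_{\al\be}(\ph(\be)-\ph(\al))^2$.

\begin{propn}\label{bound}
The norms $\|s_n\|$ and the energies $\cE(s_n)$ are bounded.
\end{propn}
\begin{proof}
We begin with a De Giorgi iteration. Put $m(\tau)=\tr(\hat\rho\,\mathbf 1_{s>\tau})$ and
$A=\min((s-\tau)_+,h)$, where $0<h\leq1$. If $x,y$ have the same sign and $|y|\leq\min(1,|x|)$, then
$(\re^x-1)y\geq\frac12y^2$. So \eqref{flux} and Lemmas \ref{error} and \ref{resol} give
$\cE(A)\leq2\tr(EA)\leq Ch\,m(\tau)$. When $m(\tau)$ is small, Lemma \ref{fk} yields
$$h^2m(\tau+h)\leq\tr(\hat\rho A^2)\leq Ch\,m(\tau)^{1+\theta}.$$
Iterating with $h=\frac12,\frac14,\ldots$, we find $m_0>0$, independent of $n$, such that $m(\tau)\leq m_0$
implies $s<\tau+1$. The same argument applies to lower level sets. Hence
\beq\label{levels}
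\tr(\hat\rho\,\mathbf 1_{s>\tau})>m_0\quad\text{and}\quad\tr(\hat\rho\,\mathbf 1_{s<\tau})>m_0
\qquad\text{for }\ \min s+1\leq\tau\leq\max s-1 .
\eeq

Suppose that $\|s_n\|\to\infty$ along a subsequence. As $0$ is an eigenvalue of $s_n$, the length of the
range in \eqref{levels} tends to infinity. By the pigeonhole principle, this range contains closed
intervals $I_n$ of length $\ell_n\to\infty$ with $\tr(\hat\rho\,\mathbf 1_{I_n}(s_n))\to0$, and so
$\mathbf 1_{I_n}(s_n)\to0$ strongly. Let $P_n^+$ and $P_n^-$ be the spectral projections above and below
$I_n$. Let $u_n=\ph_n(s_n)$, where $\ph_n$ rises linearly from $0$ to $1$ across $I_n$ and is constant on
either side. For $x=\be-\al$ and $y=\ph_n(\be)-\ph_n(\al)$ we have $|x|\geq\ell_n|y|$ and $|y|\leq1$. So
$(\re^x-1)y$ is at least $\ell_ny^2$ if $y\geq0$, and at least $(1-\re^{-\ell_n})y^2$ in every case. Thus
\eqref{flux} gives
\beq\label{two}
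(1-\re^{-\ell_n})\,\cE(u_n)\leq\tr(Eu_n),\qquad\ell_n\sum_k\|P_n^+Z_kP_n^-\|_\HS^2\leq\tr|E| .
\eeq
A subsequence of $u_n$ converges strongly, and $P_n^+$ and $1-P_n^-$ have the same limit. This limit is
therefore a projection $1-P_S$ of finite energy, and $S\neq0,\cH$ by \eqref{levels}. Since
$P_n^+Z_kP_n^-=P_n^+[u_n,Z_k]P_n^-$, the second inequality in \eqref{two} shows that $(1-P_S)Z_kP_S=0$. So
$S$ is a submodule. The first inequality gives $\cE(P_S)\leq-\tr(EP_S)$, that is, $q(S)\leq0$ by \eqref{cw}.
This contradicts stability.

So the norms are bounded, and \eqref{flux} with $\ph(x)=x$ then bounds the energies.
\end{proof}

We shall use the Laplacian $\cL A=-\sum_j[X_j,[X_j,A]]$. For a self-adjoint $A$ that is bounded on $\cH$ and
on $\cH^1$, it is the quadratic form on $\cH^1$ given by
\beq\label{lap}
\ip{(\cL A)f}{f}=\sum_k\Big(\ip{AZ_kf}{Z_kf}+\ip{AZ_k^\dagger f}{Z_k^\dagger f}
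-2\Real\ip{Z_k^\dagger Af}{Z_k^\dagger f}\Big)-\Real\ip{(1+E)Af}{f}.
\eeq

\begin{thm}\label{kh}
On a stable Bergman module there is a smooth, positive, invertible operator $g$ such that the operators
$g^{1/2}Z_kg^{-1/2}$ form a regular quantization of $\Gamma$, with the same spaces $\cH^n$. They differ from
the $Z_k$ by Hilbert--Schmidt operators.
\end{thm}
\begin{proof}
By Proposition \ref{bound} we may assume that $s_n\to s$ strongly. Put $g=\re^s$. Each real power of $g_n$ has
bounded energy, and converges strongly to that power of $g$, which therefore has finite energy.

Let $h\in\bigcup_n\cF_n$. In the equation \eqref{geq} for $g_n$, first take $f=h$. The vectors
$g_n^{-1/2}Z_k^\dagger g_nh$ converge weakly and the other vectors converge strongly, so for $g$ we obtain
\eqref{geq} with $\geq$ in place of equality. Next take $f=g_n^{-1}h$. Now it is the vectors
$g_n^{1/2}Z_kg_n^{-1}h$ that converge only weakly, and we obtain \eqref{geq} with $\leq$ for $f=g^{-1}h$. By
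density both inequalities hold on all of $\cH^1$. Hence $g$ satisfies \eqref{geq} there.

In view of \eqref{lap}, this equation can be written as
$$\cL g=\sum_k[Z_k^\dagger,g]^*g^{-1}[Z_k^\dagger,g]-\tfrac12(Eg+gE).$$
Extend $g$ and $g^{-1}$ by zero to $L^2$, and replace $X_j$ by $x_j+b_j$. Then
$G(\xi)=\re^{\ri\xi\cdot x}g\,\re^{-\ri\xi\cdot x}$ is Lipschitz. Its distributional Laplacian in $\xi$ is a
polynomial in $G$, the first derivatives of $G$, the conjugate of $g^{-1}$ (which is as regular as $G$), and
conjugates of smooth operators. Apply the interior estimates for the Poisson equation to the functions
$\ip{G(\xi)f}{f'}$, uniformly in unit vectors $f,f'$. They show that $G\in C^{1,1/2}$ in the operator norm,
and then by induction that $G\in C^{m,1/2}$ for all $m$. So $g$ is smooth.

The new operators $X_j$ satisfy \eqref{main} on $\cD$, and they are again restrictions of operators
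$x_j+b_j$ that commute with $P$, with $b_j$ smooth. Their iterated commutators are therefore bounded. The
operator $\sum_j(x_j+b_j)^2-|z|^2$ maps $L^2_{m+1}$ to $L^2_m$ for each $m$. It follows that $\Lambda^2$ is
self-adjoint on $\cH^2$, and that $\Lambda^n$ has domain $\cH^n$. Thus the quantization is regular.
\end{proof}

\subsection{Existence and uniqueness for an arbitrary curve}

A \emph{module map} is a bounded operator $J$ between two spaces of the kinds considered, such that $J$ and
$J^*$ preserve the subspaces $\cH^1$ and $JZ_k=Z_kJ$ on $\cH^1$. The condition on $J^*$ is automatic when
$\cH^1$ is the domain of $T^*$. We have the following Liouville theorem.

\begin{lem}\label{liouville}
Let $\cH$ be a quantization given by Theorem \ref{kh}. Let $\widetilde\cH$ carry operators satisfying
$\sum_k[Z_k^\dagger,Z_k]=1$ as a quadratic form on $\widetilde\cH^1$. Then every module map between $\cH$ and
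$\widetilde\cH$, in either direction, commutes with the $X_j$.
\end{lem}
\begin{proof}
Let $J:\cH\to\widetilde\cH$, and put $A=J^*J$ and $D_k=Z_k^\dagger J-JZ_k^\dagger$. Expand $\|D_kf\|^2$, and use
the equation on $\widetilde\cH$ together with \eqref{lap}, where now $E=0$. This gives
$\cL A=\sum_kD_k^*D_k\geq0$. For a large constant $\tau$, the operator $B=(\tau-A)^{-1}$ preserves $\cH^1$.
With $Y_j=\ri[X_j,B]$, which is symmetric, the Leibniz rule gives
$$\cL B=B(\cL A)B+2\sum_jY_j(\tau-A)Y_j\geq2\sum_jY_j^2$$
as forms on $\cH^1$. For the operators $\chi_n$ of Lemma \ref{cutoff}, we deduce that
$$2\sum_j\|Y_j\chi_n\|_\HS^2\leq\sum_j\ri\tr\big([\chi_n,X_j](Y_j\chi_n+\chi_nY_j)\big)
\leq2\sum_j\|[X_j,\chi_n]\|_\HS\|Y_j\chi_n\|_\HS .$$
So $\sum_j\|Y_j\chi_n\|_\HS^2\leq\cE(\chi_n)\to0$, and $Y_j=0$. Hence $\cL A=0$, and $D_k=0$. For a map in the
other direction, apply the same argument to $J^*$, exchanging $Z_k$ and $Z_k^\dagger$. This changes the sign of
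the constant on both spaces, which does not affect the argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By taking direct sums we may assume that $\Gamma$ is connected. Let $V$ be the tangent bundle of $\Sigma$, so
that $V$-valued forms are functions. By Lemma \ref{adm}, it has an admissible metric equivalent to one with
$|\partial/\partial z_1|^2=\re^{-|z|^2}|z_1|^\gamma$ near infinity. The norm on $\cH(V)$ is then equivalent to
\eqref{gauss}. Let $\cH_\nu$ be the summand of $\cH(V)$ belonging to the component $\Sigma_\nu$. The degree of
$V$ on $\Sigma_\nu$ is a non-constant affine function of the value of $\gamma$ there. So by Proposition
\ref{degree}, the numbers $q(\cH_\nu)$ can be prescribed freely.

The subring $\C[\Gamma]\subseteq\C[\Sigma]$ contains the conductor ideal, so it is cut out by finitely many
conditions on jets. These define a Bergman module $\cH$, and $\C[\Gamma]$ is dense in each $\cH^n$ by Lemma
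\ref{dense}. For a set $I$ of components, let $n(I)$ be the dimension of the image of
$\bigoplus_{\nu\in I}\C[\Sigma_\nu]$ in $\C[\Sigma]/\C[\Gamma]$. This is the codimension of
$\cH_I=\cH\cap\bigoplus_{\nu\in I}\cH_\nu$ in $\bigoplus_{\nu\in I}\cH_\nu$, so by \eqref{codim}
$$q(\cH_I)=n(I)+\sum_{\nu\in I}q(\cH_\nu).$$
Let $I_0$ be the set of all components. If $I\neq\emptyset,I_0$, then the indicator function of $I$ is not in
$\C[\Gamma]$, by connectedness. Its class lies in the images for both $I$ and $I_0\setminus I$, and hence
$n(I)+n(I_0\setminus I)>n(I_0)$.

We now use Shapley's averaging argument \cite{shapley}. Adjoin the components one at a time, in some order,
and record the increase in $n$ caused by each. The increments for $\nu\in I$ sum to at most $n(I)$. There is
equality if $I=I_0$, and strict inequality if $I\neq\emptyset,I_0$ comes last in the order. Choose $\gamma$ so
that $-q(\cH_\nu)$ is the average increment of $\nu$ over all orders. Then $q(\cH)=0$, and $q(\cH_I)>0$ for
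$I\neq\emptyset,I_0$. Since $V$ has rank one, Proposition \ref{sub} shows that every non-zero submodule of
$\cH$ has finite codimension in some $\cH_I$ with $I\neq\emptyset$. By \eqref{codim} the module $\cH$ is stable,
and Theorem \ref{kh} provides the required inner product.

A bounded operator $A$ on $\cH$ that commutes with the $Z_k$ is multiplication by the function $A1$. This
function is bounded, because $|(A1)(a)|^n=|(A^n1)(a)|\leq C_a\|A\|^n$. So it is constant on each $\Sigma_\nu$,
and hence on $\Gamma$. This proves irreducibility. If a second, equivalent inner product satisfies the equation
on $\C[\Gamma]$, then it does so on $\cH^1$ by density, and the identity is a module map $J$ from the first
space to the second. By Lemma \ref{liouville}, $J^*J$ commutes with the $Z_k$, so it is a scalar.
\end{proof}

Curves are enough to answer the question of \cite{ahk} for the coordinate rings of varieties of any dimension,
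although the solutions obtained in this way are reducible and are not claimed to be regular.

\begin{cor}
If $Y\subseteq\C^d$ is a reduced affine variety without isolated points, then \eqref{main}, with $Y$ in place of
$\Gamma$, has a solution on a domain $\cD$ that contains $\C[Y]$ as a dense submodule.
\end{cor}
\begin{proof}
Let $\Gamma_0$ be the union of the one-dimensional components, and $Y'$ the union of the others. Choose a
generic linear function $\ell$, and a Zariski dense sequence $y_n\in Y'$ whose values $\ell(y_n)$ are distinct and
lie outside $\ell(\Gamma_0\cap Y')$. Through $y_n$ take a curve $\Gamma_n\subseteq Y'$ on which $\ell$ is
constant. The curves $\Gamma_n$ are disjoint and have Zariski dense union. Let $(e_i)$ be a basis of
$\bigoplus_n\C[\Gamma_n]$. By the Chinese remainder theorem there are polynomials $p_{i,m}$ that agree with $e_i$
on $\Gamma_0,\ldots,\Gamma_m$. Scale the inner product of Theorem \ref{exist} on $\C[\Gamma_n]$ so that
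$\|\Lambda^np\|^2\leq2^{-n}$ whenever $p$ is a monomial of degree at most $n$, or $p=p_{i,m}$ with $i,m<n$. In the
Hilbert direct sum, polynomials lie in the domain of every power of $\Lambda$, and $p_{i,m}\to e_i$ as
$m\to\infty$.
\end{proof}

\section{Classification of regular solutions: finale}\label{finale}

Now let $\Gamma$ be smooth and connected, with separated ends, and let $\cH$ be an arbitrary regular
quantization of it. We shall show that $\cH$ is isomorphic, as a module, to some $\cH(V)$.

For $b\in\C^d$, let $\|f\|_{n,b}$ be the sum of $\|wf\|$ over all words $w$ of length at most $n$ in the operators
$X_j-x_j(b)$. Equation \eqref{main} gives
\beq\label{unc}
\sum_j\|(X_j-x_j(b))f\|^2=\sum_k\|(Z_k-z_k(b))^\dagger f\|^2+\tfrac12\|f\|^2
=\sum_k\|(Z_k-z_k(b))f\|^2-\tfrac12\|f\|^2 .
\eeq
Reordering a word only produces shorter words with bounded coefficients. So, uniformly in $b$,
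\beq\label{words}
\|f\|_{n+1,b}\leq C_n\Big(\sum_k\|(Z_k-z_k(b))^\dagger f\|_{n,b}+\|f\|_{n,b}\Big),
\eeq
and in particular $\|h\|_{n,a}\leq C_n\|h\|$ for $h\in\cK_a$. For the same reason $\|f\|_{n,0}$ is equivalent to
$\|\Lambda^nf\|$, and for $n\geq1$ we have $\|X_jf\|\leq C\|\Lambda^{2n}f\|$ and
$\pm\ri[X_j,\Lambda^{2n}]\leq C_n\Lambda^{2n}$. By the commutator theorem \cite{fl,fro}, these two inequalities
imply that $X_j$ is essentially self-adjoint and that $\|\Lambda^n\re^{\ri\tau X_j}f\|\leq\re^{C_n|\tau|}\|\Lambda^nf\|$.
This allows us to localize vectors.

\begin{lem}\label{local}
Let $0<\eta\leq1$ and $f\in\cD$. There are vectors $f_b\in\cD$, for $b\in\C^d$, such that
$\int\|f_b\|^2\rd b=\|f\|^2$ and, for all $\la$ and $n$,
$$\int\|(T-\la)f_b\|^2\rd b\leq2\|(T-\la)f\|^2+C\eta^2\|f\|^2,\qquad
\int\|f_b\|_{n,b}^2\,\rd b\leq C_{n,\eta}\|f\|^2 .$$
\end{lem}
\begin{proof}
Put $U(\xi)=\re^{\ri\xi_1X_1}\cdots\re^{\ri\xi_{2d}X_{2d}}$, and fix a smooth function $\zeta$ of unit $L^2$ norm
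supported in $|\xi|<\eta$. Let $f_b=(2\pi)^{-d}\int\re^{-\ri\xi\cdot x(b)}\zeta(\xi)U(\xi)f\,\rd\xi$. Duhamel's
formula
$$[X_j,\re^{\ri\tau X_l}]=\ri\int_0^\tau\re^{\ri\sigma X_l}[X_j,X_l]\re^{\ri(\tau-\sigma)X_l}\,\rd\sigma$$
gives $\|[X_j,U]\|\leq C|\xi|$. Under the Fourier transform, $X_j-x_j(b)$ corresponds to $X_j+\ri\partial_j$. We
have $(X_j+\ri\partial_j)U=B_jU$, where $B_j=[X_j,U_j]U_j^{-1}$ and $U_j$ is the product of the first $j-1$ factors
of $U$. More generally,
$$(X_j+\ri\partial_j)(BU)=([X_j,B]+\ri\partial_jB+BB_j)U .$$
By Duhamel's formula, all derivatives and iterated commutators of the $B_j$ are bounded for $|\xi|\leq1$. The
three claims now follow from Plancherel's theorem.
\end{proof}

The equations of the curve enter through the next lemma. For $a\in\Gamma$, let $W_1,\ldots,W_d$ be obtained from
the operators $Z_k-z_k(a)$ by a unitary change of coordinates whose first axis is tangent to $\Gamma$ at $a$.

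\begin{lem}\label{alg}
Let $\Delta(b)$ be the distance from $b$ to the fibre $\Gamma\cap\{z_1=z_1(b)\}$. There is an $n$ such that, for
all $f\in\cD$, all $b$, and all distant $a\in\Gamma$,
$$\Delta(b)\|f\|\leq C\|f\|_{n,b},\qquad
\|W_kf\|+\|W_k^\dagger f\|\leq C\rho(a)^{1/2}\|f\|_{n,a}\quad(k\geq2).$$
\end{lem}
\begin{proof}
For a unit linear form $y$ in $z_2,\ldots,z_d$, let $\ph_1(z_1),\ldots,\ph_r(z_1)$ be its values on the fibre. Then
$p_y=\prod_\nu(y-\ph_\nu(z_1))$ is a polynomial of degree $r$ that vanishes on $\Gamma$. By \eqref{puiseux}, the
fibres over $\la$ and $\la'$ can be matched so that points move by at most $C(1+|\la-\la'|)$.

Suppose that $\Delta(b)\geq1$, and choose $y$ with $|y(b-a)|\geq c|b-a|$ for all $a$ in the fibre over $z_1(b)$.
Then $|p_y|\leq C|p_y(b)|$ on the polydisc of radius $\Delta(b)$ about $b$. So the non-constant Taylor coefficients
of $p_y/p_y(b)$ at $b$ are $O(1/\Delta(b))$, and $p_y(Z)f=0$ gives the first inequality.

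Since the ends are separated, the difference of two Puiseux branches has a positive leading exponent. So there is a
basis of forms $y$, and some $0<\be\leq1$, with $|\ph_\nu-\ph_{\nu'}|\geq c|z_1|^\be$ for $\nu\neq\nu'$ and large
$z_1$. Let $a$ lie on the branch $\ph_1$, put $\la=z_1(a)$, and write $p_y=(y-\ph_1)u$. On a polydisc about $a$ of
radius $R=c'|\la|^\be$, with $c'$ small, $|u|$ is comparable to $|u(a)|$. Let $v$ be the Taylor polynomial of $1/u$
at $a$, of degree $m$. The polynomial $p_yv$ vanishes on $\Gamma$, is $O(R)$ on the polydisc, and agrees with
$y-\ph_1$ through order $m+1$. Its Taylor coefficients of orders $2,\ldots,m+1$ are thus $O(\rho(a)^{1/2})$, by
\eqref{puiseux}. The higher ones are $O(R^{-m-1})$, which is smaller if $m$ is fixed large enough. Now substitute $Z$.
The linear part $y-y(a)-\ph_1'(\la)(z_1-\la)$ becomes equal to a polynomial in the $W_k$ of bounded degree, with
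coefficients $O(\rho(a)^{1/2})$. Each of $W_2,\ldots,W_d$ is a bounded combination of these linear parts. The second
inequality follows from these operator identities and their adjoints.
\end{proof}

\begin{propn}\label{Tprop}
The closure of $T=Z_1$ and its adjoint both have domain $\cH^1$. If $f\in\cH^1$ and either $(T-\la)f$ or
$(T-\la)^*f$ lies in $\cD$, then $f\in\cD$. Moreover, \eqref{below} holds.
\end{propn}
\begin{proof}
We have $|b|\leq C(1+|z_1(b)|)+\Delta(b)$, so Lemma \ref{alg} gives $\|f\|_{1,0}\leq C(\|Tf\|+\|f\|_{n,b})$ for
every $b$. Applying this to $f_b$ and integrating, we get $\|f\|_{1,0}\leq C(\|Tf\|+\|f\|)$. By reordering words,
$\|f\|_{m+1,0}\leq C_m(\|Tf\|_{m,0}+\|f\|_{m,0})$, and the same holds for $T^\dagger$. These estimates extend to weak
solutions by means of the mollifiers $(1+\eta\Lambda^2)^{-1}$, whose commutators with the $X_j$ have norm
$O(\eta^{1/2})$ on each $\cH^m$. This proves the first two claims, and shows that $T-\la:\cH^1\to\cH$ is Fredholm.

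The kernel of $T-\la$ is a finite-dimensional subspace of $\cD$ invariant under the $Z_k$. It is zero, since
\eqref{unc} excludes joint eigenvectors. So \eqref{below} holds for $\la$ in any compact set. Suppose that for some
small $\eta$ there are arbitrarily large $\la$ and unit vectors $f\in\cD$ with $\|(T-\la)f\|\leq\eta$. By Lemma
\ref{local}, some $h=f_b/\|f_b\|$ satisfies $\|(T-\la)h\|\leq C\eta$ and $\|h\|_{n,b}\leq C_\eta$. Then
$|z_1(b)-\la|$ and $\Delta(b)$ are bounded in terms of $\eta$, so we may replace $b$ by a point $a\in\Gamma$ with
$z_1(a)=\la$. As $\la\to\infty$, Lemma \ref{alg} gives $W_kh\to0$ for $k\geq2$, and so $\|W_1h\|\geq1-o(1)$ by
\eqref{unc}. But $T-\la$ is a unit combination of the $W_k$ in which the coefficient of $W_1$ has modulus at least
$c$, by \eqref{puiseux}. Hence $c\leq C\eta$, which is false for small $\eta$.
\end{proof}

It follows that the spaces $\cH/(T-\la)\cH^1=\cD/(T-\la)\cD$, which we identify with the ranges of the $\Pi_\la$,
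form a holomorphic vector bundle $\mathcal V$ of finite rank over $\C$. The ring $\C[\Gamma]$ acts on it by holomorphic
endomorphisms, with $z_1$ acting as $\la$. So $\mathcal V$ is the direct image under $z_1$ of a torsion-free coherent
sheaf $\cN$ on $\Gamma$, and $\cN$ is a vector bundle because $\Gamma$ is smooth. Its fibre at $a$ is the quotient of
$\cH$ by $\cK_a^\perp$, and we give it the quotient metric. If $Q_a$ is the projection onto $\cK_a$, then the
connection is $Q\rd$, and the curvature is given by
\beq\label{berry}
\ip{\Theta_th}{h}=\|h'\|^2,\qquad h'=(\partial_{\bar t}Q_a)h\perp\cK_a,\qquad h\in\cK_a .
\eeq
Take $t$ to be the coordinate along the tangent line at $a$. Differentiating $(Z_k-z_k(a))^*Q_a=0$ gives
\beq\label{hprime}
W_1^\dagger h'=h,\qquad W_k^\dagger h'=0\quad(k\geq2),
\eeq
and $h'\in\cD$ by Proposition \ref{Tprop}.

\begin{propn}\label{model}
There is an admissible bundle $V$ and a bijective module map $\cH\to\cH(V)$, whose inverse is also a module map.
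\end{propn}
\begin{proof}
We first estimate the curvature of $\cN$. For large $\la$, the range of $\Pi_\la$ is the direct sum of the spaces
$\cK_a$ over the fibre. Let $a\neq a'$ be two points of the fibre, let $h\in\cK_{a'}$ be a unit vector, and let
$y\in\cD$. Writing $z_k(a')-z_k(a)=(Z_k-z_k(a))-(Z_k-z_k(a'))$, we get
$$|a-a'|\,|\ip hy|\leq C\Big(\|y\|+\sum_k\|W_k^\dagger y\|\Big),$$
where the $W_k$ are centred at $a$. Since $|a-a'|\to\infty$, the summands are asymptotically orthogonal. Combining the
same inequality with $\|(1-\Pi_\la)y\|\leq C\|(T-\la)^*y\|$, we also find
\beq\label{gap}
\|y\|\leq C\sum_k\|W_k^\dagger y\|\qquad\text{for }y\in\cD,\ y\perp\cK_a .
\eeq
Now let $h\in\cK_a$ be a unit vector, so that $\sum_kW_k^\dagger W_kh=h$, and put $y=W_1h-h'$. Then $y\perp\cK_a$, and
by \eqref{hprime}
$$W_1^\dagger y=-\sum_{k\geq2}W_k^\dagger W_kh,\qquad W_k^\dagger y=W_k^\dagger W_1h\quad(k\geq2).$$
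So $\|y\|^2=O(\rho)$, by \eqref{gap} and Lemma \ref{alg}. Since $\ip{W_1h}{h'}=1$ and $\|W_1h\|^2=1+O(\rho)$, we
conclude that $\|h'\|^2=\|y\|^2+2-\|W_1h\|^2=1+O(\rho)$. Thus $\cN$ has curvature $(1+O(\rho))\om$.

Let $V$ be the tensor product of $\cN$ with the tangent bundle, metrized so that $|\partial/\partial z_1|=1$ near
infinity, and pass to an equivalent admissible metric by Lemma \ref{adm}. By asymptotic orthogonality, $\cH(V)$ is the
space of holomorphic sections $\sigma$ of $\mathcal V$ with $\int\|\sigma(\la)\|^2\rd^2\la<\infty$, with an equivalent
norm. We claim that $(Jf)(\la)=\Pi_\la f$ is the required map.

Let $A_\la$ be either $\Pi_\la$ or $G_\la\Pi_\la$. Since $[T^*,T]$ is bounded, \eqref{words} has an analogue for words in
$T-\la$ and $(T-\la)^*$, with either one of these two operators on the right-hand side. We have $(T-\la)^*\Pi_\la=0$ and
$(T-\la)^*(T-\la)G_\la\Pi_\la=\Pi_\la$. So by induction, $wA_\la$ is uniformly bounded for each such word $w$. Expanding
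$(\la-\la')^3=((T-\la')-(T-\la))^3$ then gives $\|A_\la^*A_{\la'}\|\leq C(1+|\la-\la'|)^{-3}$. By Schur's test, the map
$\sigma\mapsto\int A_\la\sigma(\la)\,\rd^2\la$ is bounded from $L^2(\C,\cH)$ to $\cH$. In particular $J$ is bounded.

If $Jf=0$, then $f=(T-\la)y(\la)$ with $y$ bounded and entire. So $y$ is constant, which forces $y=0$ and $f=0$. Given
$\sigma\in\cH(V)$, put
$$f=\frac1\pi\int_\C G_\la\sigma(\la)\,\rd^2\la .$$
By \eqref{Pi}, $\partial_{\bar\la}\sigma=(T-\la)G_\la\sigma$ as functions with values in $\cH$. Also
$\Pi_{\la'}(T-\la)=(\la'-\la)\Pi_{\la'}$. Hence the Cauchy--Pompeiu formula gives
$$\Pi_{\la'}f=\frac1\pi\int_\C\frac{\partial_{\bar\la}\big(\Pi_{\la'}\sigma(\la)\big)}{\la'-\la}\,\rd^2\la=\sigma(\la'),$$
where the boundary terms vanish along a sequence of circles because $\sigma\in L^2$. So $J$ is bijective. It commutes
with the $Z_k$ by construction. It maps $\cH^1$ onto $\cH^1(V)$, because on both sides the range of $T$ consists of the
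vectors that vanish in the fibre of $\mathcal V$ at $\la=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Fix an admissible line bundle $L_0$ of degree $\mu_0$. Let $F$ be the flat bundle of an irreducible unitary
representation of $\pi_1(\Gamma)$. Then $L_0\otimes F$ is admissible, and $q(\cH(L_0\otimes F))=0$ by Proposition
\ref{degree}. For a submodule $S$, Propositions \ref{degree} and \ref{sub}, together with Lemma \ref{change} and
\eqref{codim}, give
$$q(S)=\mu_0\rk V'-\deg V'+\dim(S'/S).$$
Since $F$ is stable of degree zero, this is positive for every proper non-zero $S$. So Theorem \ref{kh} provides a
regular quantization $\cH_F$. In it, $\cK_a$ is the orthogonal complement of the forms that vanish at $a$, and has
dimension $\rk F$.

The adjoint of a module map $\cH_F\to\cH_{F'}$ preserves coherent states. So the map is induced by a holomorphic bundle
map $\iota:F\to F'$, which is bounded by Lemma \ref{basic}. Then $|\iota|^2$ is a bounded subharmonic function on
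$\Gamma$, hence constant, and so $\iota$ is parallel. By Schur's lemma, the $\cH_F$ are irreducible and pairwise
inequivalent.

It remains to decompose an arbitrary non-zero regular quantization $\cH$. Take $V$ as in Proposition \ref{model}, and
put $U=V\otimes L_0^{-1}$, which is flat near infinity. Suppose that $\deg U\geq0$. By passing repeatedly to
destabilizing subbundles, we find a stable algebraic subbundle of non-negative degree. Multiplying its metric by
$|z_1|^\gamma$ near infinity, for a suitable $\gamma\geq0$, makes the degree zero. This preserves stability, and the
inclusion remains bounded. By the Mehta--Seshadri theorem, we obtain a non-zero bounded holomorphic map $F\to U$ with
$F$ flat and irreducible. If $\deg U<0$, the same argument for the dual bundle gives a map $U\to F$.

In either case there is a non-zero module map between $\cH_F$ and $\cH$. By Lemma \ref{liouville} it commutes with the
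$X_j$, and so does its adjoint. We thus have such a map $J:\cH_F\to\cH$, and $J^*J$ is a scalar. Both $J$ and $J^*$
commute with $\Lambda$, so they preserve the domains $\cD$. Hence $\cH$ is the orthogonal sum of a copy of $\cH_F$ and a
regular quantization with smaller $\dim\cK_a$. A regular quantization with $\dim\cK_a=0$ is zero, by Proposition
\ref{model}, so induction completes the proof.
\end{proof}

\begin{remark}
For the parabola, the uniqueness in Theorem \ref{exist} forces the inner product on $\C[t]$ to be invariant under
rotations. So it gives a positive solution of \eqref{dpi}, which is the Bessel function solution of \cite{cdhm}. By
Theorem \ref{classify}, every regular quantization of the parabola is a finite multiple of this one. At the other
extreme, for a generic plane curve of degree $n$ the group $\pi_1(\Gamma)$ is free of rank $(n-1)^2$. The regular
quantizations with $\dim\cK_a=m$ then correspond to $(n-1)^2$-tuples in $U(m)$, up to simultaneous conjugation.
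\end{remark}

Finally, we check that the solutions have the right classical limit, in the sense that the Euclidean metric of the
curve is recovered from the coherent states. Here we restore $\eps$, and separated ends are not needed.

\begin{propn}
Let $\Gamma$ be smooth and connected, with Gaussian curvature $K$. For the quantization in Theorem \ref{exist}, let
$\Theta_\eps$ be the form \eqref{berry}, which is the pull-back of the Fubini--Study form by $a\mapsto\cK_a$. Then
$$\eps\Theta_\eps\geq\om,\qquad\int_\Gamma(\eps\Theta_\eps-\om)\leq\frac\eps2\int_\Gamma|K|\,\om<\infty .$$
\end{propn}
\begin{proof}
By scaling we may take $\eps=1$. For a unit vector $h\in\cK_a$ we have $\|W_1h\|\leq1$ and $\ip{W_1h}{h'}=1$. So
$\|h'\|\geq1$, which is the first inequality. By Lemma \ref{basic}, the quotient metric differs from the given metric on
$V$-valued forms by a factor $\re^{-u}$ with $u$ bounded. Thus
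$\Theta_1=\Theta_V+\frac12|K|\om+u_{t\bar t}\,\rd^2t$. By the first inequality, the bounded function
$u+\log|\rd z/\rd z_1|^2$ is subharmonic near the punctures, so the last term has integral zero. Since $\deg V=\mu_0$, we
get $\int(\Theta_1-\om)=\pi\mu_0+\frac12\int|K|\om$. For the trivial bundle with metric $\re^{-|z|^2}$, Proposition
\ref{degree} and \eqref{ED} give $\mu_0=-\tr D\leq0$.
\end{proof}

\section{Conclusions}

We have seen that every reduced affine algebraic curve gives rise to an exact quantum minimal surface for every
$\eps>0$. The positivity problem for the discrete Painlev\'e equation \eqref{dpi} thus appears as one case of a
Kobayashi--Hitchin correspondence, which needs neither symmetry nor integrability. For smooth curves with separated
ends, the only freedom in a regular quantization is a flat unitary bundle on the curve. The identification depends on
the choice of the line bundle $L_0$.

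Several questions remain. We have not computed $\mu_0$. The metaplectic correction found perturbatively in \cite{ct}
suggests that $\mu_0=-\frac1{4\pi}\int|K|\om$ for a smooth curve, so that $\cH$ would be a space of half-forms. Our
classification does not cover singular curves, or curves with branches that stay a bounded distance apart. Also, the
construction is not explicit. In view of the formulae in \cite{cdhm,fh}, it is natural to ask whether the inner product
on a general plane curve satisfies isomonodromic equations as $\eps$ and the coefficients of the curve vary.

\end{document}
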